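\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\title[Jannsen's conjecture for modular forms]
{Jannsen's conjecture\\ for almost all modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_p}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}
\newcommand{\Ho}{H^1_{0}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
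\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{Question}{Question}
\newtheorem{example}{Example}

\begin{document}

\begin{abstract}
Jannsen's conjecture predicts the vanishing of the second Galois
cohomology of Tate twists of geometric $p$-adic representations. It
generalizes Leopoldt's conjecture. We prove it, at every non-critical
twist, for all but a bounded number of the newforms of given level and
weight, and we do the same for all even symmetric powers. The bound
depends neither on the weight nor on the twist, and there is no
hypothesis on $p$ or on the residual representation. The Bloch--Kato
rank formula and the injectivity of localization at $p$ follow for
almost all newforms. The proof rests on a uniform bound for the kernels
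of $p$-adic measures on $\SL_2$ acting on binary forms.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $p$ be a prime, $S$ a finite set of primes containing~$p$, and $G_S$
the Galois group of the maximal extension of $\QQ$ unramified outside
$S$ and~$\infty$. Let $V$ be a direct summand of the $i$-th $p$-adic
cohomology of a smooth projective variety over $\QQ$ with good reduction
outside~$S$. Jannsen \cite[Conj.\,1]{Jannsen} conjectured that
\begin{equation*}
H^2(G_S,V(n))=0\qquad\text{if $n>i+1$ or $2n<i+1$.}
\end{equation*}
For the spectrum of a number field, the first case is a theorem of
Soul{\'e} \cite{Soule}. The second case consists of the conjectures of
Leopoldt ($n=0$) and Schneider ($n<0$) \cite{Schneider}.

Fix an integer $N\ge1$ whose prime divisors lie in~$S$. Let $\Nn_k$ be
the set of normalized cuspidal newforms of weight $k\ge2$, level
dividing~$N$, and arbitrary character. Its cardinality grows linearly
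in~$k$ (with $k$ even if $N\le2$). Let $V_f$ be the two-dimensional
representation of $G_S$ attached to $f\in\Nn_k$ by Deligne. It has
weight $k-1$, and its critical twists are $V_f(1),\dots,V_f(k-1)$.

We prove the following.

\begin{theorem}\label{main}
Let $m$ be $1$ or a positive even integer. There is a constant
$C=C(N,p,S,m)$ with the following property. Let $k\ge2$ and $n$ be
integers such that
\begin{equation*}
n\le0,\qquad\text{or}\qquad n>m(k-1),\qquad\text{or}\qquad
|m(k-1)-2n|>C.
\end{equation*}
Then
\begin{equation*}
H^2\bigl(G_S,(\Sym^mV_f)(n)\bigr)=0
\end{equation*}
for all $f\in\Nn_k$ with at most $C$ exceptions.
\end{theorem}

Thus the proportion of exceptions is $O(1/k)$, uniformly in~$n$.
Theorem~\ref{main} also determines the Bloch--Kato Selmer groups $\Hf$
at the twists outside the interval $[1,m(k-1)]$.

\begin{Corollary}
Let $m$ be as above. There is a constant $C'=C'(N,p,m)$ such that, for
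every $k\ge2$ and every integer $n\notin[1,m(k-1)]$, the following holds
for $W=(\Sym^mV_f)(n)$ and all $f\in\Nn_k$ with at most $C'$ exceptions.
\begin{enumerate}
\item The Bloch--Kato rank formula is true:
\begin{equation*}
\dim\Hf(\QQ,W)=\operatorname{ord}_{s=0}L(W^{*}(1),s).
\end{equation*}
\item The localization map $\Hf(\QQ,W)\to\Hf(\QQ_p,W)$ is injective.
\end{enumerate}
\end{Corollary}

The second assertion is the analogue of the non-vanishing of Leopoldt's
$p$-adic regulator.

We do not prove Jannsen's conjecture for every newform. The exceptional
forms may depend on~$n$, and the constant $C$ is not explicit. Odd
$m\ge3$ are not covered.

For $m=1$, the critical twists other than the central one were treated
by Kato \cite[Thm.\,14.2]{Kato}. He also proved the weak Leopoldt
conjecture for~$V_f$ \cite[Thm.\,12.4]{Kato}: for each $f$ the group
$H^2(G_S,V_f(n))$ vanishes for all but finitely many~$n$. For even $m$
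the same statement follows from the work of Newton and Thorne
\cite{NT-adj}, \cite{NT-sym}, \cite{Thorne}. These results do not locate
the finitely many exceptional twists. By themselves they leave open the
possibility that a given twist, say $n=0$, is exceptional for every~$f$.
For forms with complex multiplication the question is related to
non-critical values of $p$-adic $L$-functions, see~\cite{Bars}.

Coates and Kim \cite{CK} bounded $H^2$ on average by means of
commutative Iwasawa theory, for tensor constructions on a fixed abelian
variety with complex multiplication. Zehavi \cite{Zehavi} has recently
applied noncommutative Iwasawa theory in that setting. Here the Galois
representation itself varies, and the Iwasawa algebra acts on the
automorphic side. This way of counting automorphic forms is due to
Calegari and Emerton \cite{CE} and, for growing weight, to Marshall
\cite{Marshall} and Fu~\cite{Fu}.

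In Section~\ref{kernels} we bound the kernel of a nonzero measure on
$\SL_2(\ZZ_p)$ acting on binary forms, by embedding it in a space of
jets at one point of~$\PP^1$. The bound is uniform in families of
measures. In Section~\ref{closed} we deduce that a Zariski closed
condition on twists of eigenforms which fails for general twists is met
by boundedly many forms (Theorem~\ref{count}). We also check that the
non-vanishing of $H^2$ is a closed condition. Theorem~\ref{main} and its
corollary are proved in Section~\ref{vanishing}.

\subsection*{Notation}
\begin{itemize}
\item We fix an isomorphism $\CC\simeq\Qp$. Representations are over
$\Qp$, cohomology is continuous, and $|p|=1/p$.
\item The cyclotomic character is denoted by~$\chi$, and $c\in G_S$ is a
complex conjugation. Dirichlet characters are viewed as Galois
characters.
\item The geometric Frobenius at $\ell\notin S$ has trace $a_{\ell}(f)$
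on~$V_f$. We have $V_f^{*}\simeq V_{\bar f}(k-1)$, where $\bar f$ is the
newform with complex conjugate coefficients.
\item ``CM'' stands for complex multiplication. If $f$ is not CM, then
the Zariski closure of the image of $G_S$ in $\GL(V_f)$ contains
$\SL(V_f)$~\cite{Ribet}.
\end{itemize}

\section{Kernels of measures}\label{kernels}

Put
\begin{equation*}
G'=\{g\in\SL_2(\ZZ_p)\mid g\equiv1\bmod p^3\},\qquad
Z=1+p^3\ZZ_p,\qquad G=Z\times G',
\end{equation*}
and regard $G$ as a subgroup of $\GL_2(\ZZ_p)$, with $Z$ consisting of
scalar matrices. It contains every matrix congruent to $1$ modulo~$p^4$.
Let $\Lambda'=\ZZ_p[[G']]$ and $\Lambda=\ZZ_p[[G]]$ be the algebras of
$\ZZ_p$-valued measures, with their profinite topologies. Since $G$ is a
uniform pro-$p$ group, $\Lambda$ is a local, left and right Noetherian
domain \cite[Ch.\,7]{DDMS}. We have $\Lambda=\Lambda'[[\tau]]$, where
$1+\tau$ is the generator $1+p^3$ of~$Z$.

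The group $\GL_2$ acts on binary forms by
$(g\Phi)(X,Y)=\Phi((X,Y)g)$. We identify the forms of degree $\kappa$
with the space $P_{\kappa}$ of polynomials of degree $\le\kappa$ in
$x=X/Y$. Then
\begin{equation*}
(g\varphi)(x)=(\beta x+\delta)^{\kappa}\,
\varphi\Bigl(\frac{\alpha x+\gamma}{\beta x+\delta}\Bigr),\qquad
g=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.
\end{equation*}

\begin{lemma}\label{kernel}
Let $K\subset\Lambda'$ be a compact set not containing~$0$. There is a
constant $C$ such that the kernel of $\mu$ on $P_{\kappa}$ has dimension
at most~$C$, for all $\mu\in K$ and all $\kappa\ge0$.
\end{lemma}

\begin{proof}
We first write $\mu$ as a differential operator of infinite order. Let
$\QQ_p\langle x\rangle$ be the Tate algebra with the Gauss norm
$\|\cdot\|$. For $g\in G'$ put
\begin{equation*}
\sigma_g=\beta x+\delta\in1+p^3\ZZ_p\langle x\rangle,\qquad
\eta_g=\frac{\alpha x+\gamma}{\beta x+\delta}-x\in
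p^3\ZZ_p\langle x\rangle.
\end{equation*}
For $\mu\in\Lambda'$, $\kappa\in\ZZ_p$ and $i\ge0$ define
\begin{equation*}
u_i=\frac1{i!}\int_{G'}\sigma_g^{\kappa}\,\eta_g^{\,i}\,d\mu(g)
\in\QQ_p\langle x\rangle.
\end{equation*}
Modulo any power of $p$ the integrand is a locally constant function of
$(g,\kappa)$. Hence $u_i$ depends continuously on $(\mu,\kappa)$. As
$|i!|\ge p^{-i}$, we have
\begin{equation}\label{decay}
p^i\|u_i\|\le p^{-i}.
\end{equation}
If $\kappa$ is a non-negative integer, Taylor's formula gives
\begin{equation}\label{operator}
\mu\varphi=\sum_{i\ge0}u_i\,\varphi^{(i)},\qquad\varphi\in P_{\kappa}.
\end{equation}

Next we show that the $u_i$ are not all zero if $\mu\ne0$. Take
$x_0\in\Qp$ of degree $3$ over $\QQ_p$ with $|x_0|\le1$. Two fractional
linear maps over $\QQ_p$ which agree at $x_0$ are equal, since $x_0$
satisfies no quadratic equation. As $-1\notin G'$, the function
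$g\mapsto\eta_g(x_0)$ is injective on~$G'$. By the non-archimedean
Stone--Weierstrass theorem \cite{Kaplansky}, polynomials in this
function are dense in the space of continuous functions
$G'\to\QQ_p(x_0)$. The function $g\mapsto\sigma_g(x_0)^{\kappa}$ is
continuous and nowhere zero. So the vanishing of all $u_i(x_0)$ would
force $\mu=0$.

It follows that $A=\max_ip^i\|u_i\|$ is a positive function on the
compact set $K\times\ZZ_p$. It is continuous by~\eqref{decay}, so it is
bounded below by $p^{-C}$ for some~$C$. Fix $\mu\in K$ and an integer
$\kappa\ge0$. Let $e$ be the \emph{largest} index with $p^e\|u_e\|=A$.
Then $e\le C$ by~\eqref{decay}. Choose $x_1\in\Qp$ with $|x_1|\le1$ and
$|u_e(x_1)|=\|u_e\|$. We claim that the map
\begin{equation*}
\varphi\mapsto
\bigl(\varphi(x_1),\varphi'(x_1),\dots,\varphi^{(e-1)}(x_1)\bigr)
\end{equation*}
is injective on the kernel of~$\mu$. This will prove the lemma.

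Suppose that $\varphi\ne0$ is killed by $\mu$ and by this map. Put
$\varphi_s=\varphi^{(s)}(x_1)$ and $B=\max_sp^{-s}|\varphi_s|>0$. Let
$s_0$ be the \emph{smallest} index at which the maximum is attained.
Then $s_0\ge e$. Differentiate \eqref{operator} $s=s_0-e$ times and
evaluate at~$x_1$:
\begin{equation*}
\sum_{i\ge0}\sum_{h=0}^{s}\binom sh u_i^{(h)}(x_1)\,\varphi_{s+i-h}=0.
\end{equation*}
The sum is finite. Since $|u_i^{(h)}(x_1)|\le\|u_i\|$, the term with
indices $(i,h)$ has absolute value at most
\begin{equation*}
\bigl(p^i\|u_i\|\bigr)\cdot
\bigl(p^{-(s+i-h)}|\varphi_{s+i-h}|\bigr)\cdot p^{s-h}\le AB\,p^{s}.
\end{equation*}
The inequality is strict if $h>0$. It is strict for $h=0$, $i>e$ by the
choice of~$e$, and for $h=0$, $i<e$ by the choice of~$s_0$. The
remaining term $u_e(x_1)\varphi_{s_0}$ has absolute value exactly
$AB\,p^s$. So the sum is nonzero, which is absurd.
\end{proof}

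\begin{remark}
For a single measure and odd~$p$, Lemma~\ref{kernel} is contained in
Fu's theorem \cite[Thm.\,1.4]{Fu}. The appeal to compactness of the
space of weights is also his \cite[Lem.\,3.1]{Fu}. The non-vanishing of
the $u_i$ is a form of the faithfulness theorem of Ardakov and
Wadsley~\cite{AW}. We have given a direct proof because we need
uniformity in~$\mu$. The device of bounding a space of sections on a
flag variety by restriction to a small subscheme occurs in
\cite[Lem.\,2]{Timashev}, where the subscheme is a Schubert variety.
\end{remark}

For $k\ge2$ and $j\in\ZZ$ consider the representation
\begin{equation*}
P_{k,j}=P_{k-2}\otimes{\det}^{-j}
\end{equation*}
of~$G$, of dimension $k-1$. Let $Q$ be the skew field of fractions
of~$\Lambda$. The \emph{rank} of a left $\Lambda$-module $M$ is
$\dim_QQ\otimes_{\Lambda}M$.

\begin{lemma}\label{rank}
Let $M$ be a finitely generated $\Lambda$-module of rank~$r$. There is a
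constant $C$ such that
\begin{equation*}
\bigl|\dim\Hom_{\Lambda}(M,P_{k,j})-r(k-1)\bigr|\le C
\qquad\text{whenever }|k-2j|>C.
\end{equation*}
\end{lemma}

\begin{proof}
Let $0\ne a\in\Lambda'[[\tau]]$. It acts on $P_{k,j}$ as the measure
$a(t)\in\Lambda'$, where
\begin{equation*}
t=(1+p^3)^{k-2-2j}-1\in p\ZZ_p.
\end{equation*}
If $a(t_1)=0$ for some $t_1\in p\ZZ_p$, then $a$ is divisible by
$\tau-t_1$. Only finitely many such factors can be removed in
succession. Indeed, a suitable continuous linear form
$\Lambda'\to\ZZ_p$ takes $a$ to a nonzero element of $\ZZ_p[[\tau]]$, to
which Weierstrass preparation applies. Thus
\begin{equation*}
a=(\tau-t_1)\cdots(\tau-t_q)\,b,\qquad
b(t)\ne0\text{ for all }t\in p\ZZ_p.
\end{equation*}
The number $t$ determines $k-2j$, so $t\ne t_1,\dots,t_q$ when $|k-2j|$
is large. Applying Lemma~\ref{kernel} to the compact set $b(p\ZZ_p)$, we
see that the kernel of $a$ on $P_{k,j}$ then has bounded dimension.

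If $r=0$, then $M$ is a quotient of a finite direct sum of modules
$\Lambda/\Lambda a$ with $a\ne0$, and the assertion follows.

In general there are homomorphisms $\Lambda^r\to M$ and $M\to\Lambda^r$
whose cokernels $M_1$, $M_2$ have rank~$0$. To get the second one, map
$M$ to $Q\otimes_{\Lambda}M\simeq Q^r$ and clear denominators on the
right. We conclude by the exact sequences
\begin{gather*}
0\to\Hom_{\Lambda}(M_1,P_{k,j})\to\Hom_{\Lambda}(M,P_{k,j})\to
P_{k,j}^{\,r},\\
0\to\Hom_{\Lambda}(M_2,P_{k,j})\to P_{k,j}^{\,r}\to
\Hom_{\Lambda}(M,P_{k,j}).\qedhere
\end{gather*}
\end{proof}

\section{Closed sets of eigenforms}\label{closed}

Choose an integer $L$, divisible by $N$ and by~$p^4$, whose set of prime
divisors is~$S$. Let $\Gamma=\Gamma(L)\subset\SL_2(\ZZ)$ be the
principal congruence subgroup, so that $\Gamma\subset G$. Put
$F=\QQ(\mu_L)$, and let $G_{F,S}\subset G_S$ be the subgroup fixing~$F$.

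Let $\Delta$ be the group of divisors of degree $0$ on $\PP^1(\QQ)$. It
is a finitely generated $\ZZ[\Gamma]$-module, because the
$\SL_2(\ZZ)$-translates of $(0)-(\infty)$ span it. Hence
\begin{equation*}
M=\Lambda\otimes_{\ZZ[\Gamma]}\Delta
\end{equation*}
is a finitely generated $\Lambda$-module, and
\begin{equation*}
H_{k,j}=\Hom_{\Lambda}(M,P_{k,j})=\Hom_{\Gamma}(\Delta,P_{k,j})
\end{equation*}
is the space of modular symbols of weight~$k$.

For a prime $\ell\equiv1\bmod L$, the integral matrices of determinant
$\ell$ congruent to $1$ modulo $L$ form a double coset of $\Gamma$
contained in~$G$. Write it as $\bigsqcup_i\alpha_i\Gamma$ and define a
$\Lambda$-endomorphism of $M$ by
\begin{equation*}
T_{\ell}(\lambda\otimes D)=\sum_i\lambda\alpha_i\otimes\alpha_i^{-1}D.
\end{equation*}
Let $S_{\ell}$ be the action on $M$ of the scalar matrix $\ell\in Z$.
These operators commute. On $H_{k,j}$ the operator $T_{\ell}$ is
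$\ell^{-j}$ times the classical Hecke operator, and
$S_{\ell}=\ell^{k-2-2j}$. Let $\TT$ be the closed $\ZZ_p$-subalgebra
which they generate in the profinite ring $\End_{\Lambda}M$.

The space of cusp forms of weight $k$ for $\Gamma$ has a basis
consisting of the functions $f(dz/L)$. Here $f$ is a newform of some
level $N_f$, with character of conductor dividing~$L$, and $dN_f$
divides~$L^2$. Let $\Mm_k$ be the set of those $f$ which are not CM. It
contains all non-CM forms of~$\Nn_k$. The number of CM newforms of
weight $k$ and level dividing $L^2$ is bounded independently of~$k$.
Indeed, they come from Hecke characters of prescribed infinity type and
bounded conductor of finitely many imaginary quadratic fields.

Integration embeds the cusp forms and their complex conjugates in the
space of modular symbols, compatibly with the Hecke operators. By the
Eichler--Shimura theorem and \cite[Prop.\,4.2]{AS}, the codimension of
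the image is at most the number of cusps. We obtain a constant $C_0$ and
subspaces $H'_{k,j}\subseteq H_{k,j}$ with the following properties.
\begin{itemize}
\item The codimension of $H'_{k,j}$ is at most~$C_0$.
\item $H'_{k,j}$ has a basis whose members are attached to forms
$f\in\Mm_k$, each form occurring at least once. On a basis vector
attached to $f$ we have $T_{\ell}=\ell^{-j}a_{\ell}(f)$.
\end{itemize}

Put $\Xx_{k,j}=\{(f,j)\mid f\in\Mm_k\}$ and
$\Xx=\bigsqcup_{k,j}\Xx_{k,j}$. For $x=(f,j)\in\Xx$ put $V_x=V_f(j)$.
This representation is irreducible on $G_{F,S}$, as $f$ is not CM. Each
$h\in\TT$ acts on the basis vectors of $H'_{k,j}$ attached to $f$ by a
scalar, which we denote by~$h(x)$. We call a subset of $\Xx$
\emph{closed} if it is the set of common zeros of an ideal of~$\TT$.

\begin{theorem}\label{count}
Let $\Yy\subseteq\Xx$ be closed. Suppose that for every sufficiently
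large $k$ there are infinitely many $j$ with
$\Yy\cap\Xx_{k,j}=\emptyset$. Then there is a constant $C$ such that
$\Yy\cap\Xx_{k,j}$ has at most $C$ elements whenever $|k-2j|>C$.
\end{theorem}

\begin{proof}
Let $\Yy$ be defined by an ideal~$I$, and let $r$ be the rank of $M/IM$.
The space $\Hom_{\Lambda}(M/IM,P_{k,j})$ is the subspace
$H_{k,j}[I]\subseteq H_{k,j}$ killed by~$I$. By Lemma~\ref{rank},
\begin{equation}\label{linear}
\bigl|\dim H_{k,j}[I]-r(k-1)\bigr|\le C\qquad\text{if }|k-2j|>C.
\end{equation}
The intersection $H_{k,j}[I]\cap H'_{k,j}$ is spanned by the basis
vectors attached to the forms $f$ with $(f,j)\in\Yy$.

For a large $k$ choose $j$ with $|k-2j|>C$ and
$\Yy\cap\Xx_{k,j}=\emptyset$. Then $\dim H_{k,j}[I]\le C_0$, and so
$r(k-1)\le C+C_0$. As $k$ is arbitrarily large, $r=0$. Now
\eqref{linear} gives
\begin{equation*}
\#(\Yy\cap\Xx_{k,j})\le\dim H_{k,j}[I]\le C
\end{equation*}
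for all $k,j$ with $|k-2j|>C$.
\end{proof}

To apply Theorem~\ref{count}, we interpolate the representations $V_x$
by the usual method of pseudo-representations.

\begin{lemma}\label{H2closed}
For any integers $m\ge1$ and $i$, the set
\begin{equation*}
\Yy_i=\{x\in\Xx\mid H^2(G_{F,S},V_x^{\otimes m}(i))\ne0\}
\end{equation*}
is closed.
\end{lemma}

\begin{proof}
Let $R$ be the image of $\TT$ in the ring of all functions
$\Xx\to\Qp$, with the product topology. It is compact. Let
$g\in G_{F,S}$ be a geometric Frobenius at a place over a prime
$\ell\equiv1\bmod L$. Then the functions $x\mapsto\tr(g|V_x)$ and
$x\mapsto\det(g|V_x)$ are the images of $T_{\ell}$ and $\ell S_{\ell}$.
By Chebotarev's theorem, these two functions lie in $R$ for every
$g\in G_{F,S}$. They generate $R$ topologically.

The ring $R$ is Noetherian. Indeed, let $\mathfrak m$ be the maximal
ideal of~$\Lambda$. The ideal of $\TT$ which kills the finite group
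$M/\mathfrak mM$ is open and topologically nilpotent. So $\TT$ and $R$
are finite products of local profinite rings with finite residue fields.
Each factor of $R$ is a quotient of the universal deformation ring of a
two-dimensional determinant of $G_{F,S}$, and such a ring is Noetherian
\cite[Props.\,3.3, 3.7]{Chenevier}.

Let $x_0\notin\Yy_i$. It suffices to find an element of $R$ which
vanishes on $\Yy_i$ but not at~$x_0$. By irreducibility there are
$g_1,\dots,g_4\in G_{F,S}$ whose images form a basis of $\End V_{x_0}$.
The function
\begin{equation*}
h_0(x)=\det\bigl(\tr(g_ag_b|V_x)\bigr)_{1\le a,b\le4}
\end{equation*}
lies in~$R$, and $h_0(x_0)\ne0$. Let $\Xx'=\{x\mid h_0(x)\ne0\}$, and
let $R'$ be the ring of restrictions to $\Xx'$ of the functions in~$R$.
Let $E$ be the $R'$-span of the image of $G_{F,S}$ in
$\prod_{x\in\Xx'}\End V_x$.

The map $E\to(R')^4$, $e\mapsto(\tr eg_a)_a$, is injective. Hence $E$ is
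a finitely generated $R'$-module. The group $G_{F,S}$ acts continuously
on it by left multiplication. By Cramer's rule,
$h_0E\subseteq\sum_aR'g_a$. So for $x\in\Xx'$ the fibre
$E\otimes_{R',x}\Qp$ has dimension at most~$4$. It maps onto $\End V_x$,
and is therefore isomorphic to $\End V_x\simeq V_x\oplus V_x$.

Consider
\begin{equation*}
\Hh=H^2\bigl(G_{F,S},E^{\otimes m}(i)\bigr),
\end{equation*}
where the tensor power is taken over~$R'$. It is a finitely generated
$R'$-module \cite[4.2.3]{Nekovar}. Since $F$ is totally imaginary,
$G_{F,S}$ has $p$-cohomological dimension at most~$2$
\cite[Ch.\,VIII]{NSW}. So $H^2(G_{F,S},-)$ is right exact and commutes
with taking fibres:
\begin{equation*}
\Hh\otimes_{R',x}\Qp\simeq
H^2\bigl(G_{F,S},V_x^{\otimes m}(i)\bigr)^{\oplus2^m},\qquad x\in\Xx'.
\end{equation*}
The fibre at $x_0$ is zero. By Nakayama's lemma, $\Hh$ is killed by some
$h_1\in R$ with $h_1(x_0)\ne0$. Then $h_1$ vanishes on $\Yy_i\cap\Xx'$,
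and $h_0h_1$ is the required element.
\end{proof}

\section{Vanishing of cohomology}\label{vanishing}

For a representation $W$ of $G_S$, let $\Ho(W)$ be the kernel of
\begin{equation*}
H^1(G_S,W)\to\bigoplus_{\ell\in S}H^1(\QQ_{\ell},W).
\end{equation*}
It is contained in $\Hf(\QQ,W)$. Poitou--Tate duality
\cite[Ch.\,VIII]{NSW} gives an exact sequence
\begin{multline}\label{PT}
0\to\Ho(W^{*}(1))^{*}\to H^2(G_S,W)\\
\to\bigoplus_{\ell\in S}H^0(\QQ_{\ell},W^{*}(1))^{*}\to
H^0(\QQ,W^{*}(1))^{*}\to0.
\end{multline}
If $W$ is de Rham at $p$ and neither $W$ nor $W^{*}(1)$ has nonzero
$G_S$-invariants, then \cite[II.2.2]{FPR}
\begin{multline}\label{GW}
\dim\Hf(\QQ,W)-\dim\Hf(\QQ,W^{*}(1))\\
=\dim\DdR(W)/\Fil^0-\dim W^{c=1}.
\end{multline}

For a newform $f$ and $a\ge0$, put
$A_a=\Sym^{2a}V_f\otimes(\det V_f)^{-a}$. This representation is
self-dual. The next two lemmas collect the known vanishing results that
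we need.

\begin{lemma}[Kato; Newton and Thorne]\label{Selmer}
Let $f$ be a non-CM newform of weight $k\ge3$, and $\psi$ a Dirichlet
character.
\begin{enumerate}
\item\label{Selmer-1} $\Hf(\QQ,V_f(1)\otimes\psi)=0$.
\item\label{Selmer-2} If $\psi(c)=(-1)^{a+1}$, then
$\Hf(\QQ,A_a\otimes\psi)=\Hf(\QQ,A_a(1)\otimes\psi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Thm.\,14.2(1)]{Kato}, the Selmer group of $V_f(n)$ over any
finite abelian extension of $\QQ$ vanishes when $1\le n\le k-1$ and
$n\ne k/2$. This gives~(\ref{Selmer-1}).

For (\ref{Selmer-2}) we use the main theorem of \cite{Thorne}, which
extends that of~\cite{NT-adj}. Let $K$ be an imaginary CM field with
maximal real subfield~$K^{+}$. Let $\rho$ be the $p$-adic representation
attached to a regular algebraic, polarized, cuspidal automorphic
representation of $\GL_d$ over~$K$. If $\rho$ is irreducible over
$K(\mu_{p^{\infty}})$, then $\Hf(K^{+},\ad\rho)=0$. Here
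$\ad\rho=\End\rho$ is extended to $K^{+}$ by letting complex conjugation
act as minus the adjoint for the polarization.

Take for $K$ an imaginary cyclotomic field over which $\psi$ is trivial,
and let $\rho$ be the restriction to $K$ of $\Sym^{a+1}V_f$. It is
irreducible over $K(\mu_{p^{\infty}})$ since $f$ is not CM. It is
automorphic by \cite[Thm.\,A]{NT-sym} and solvable base
change~\cite{AC}. The $\SL_2$-invariant bilinear form on $\Sym^{a+1}V_f$
gives the polarization. The adjoint for this form acts by $(-1)^b$ on
the summand $A_b$ of $\End\rho$. Therefore
\begin{equation*}
\ad\rho\simeq\bigoplus_{b=0}^{a+1}A_b\otimes\omega^{b+1},
\end{equation*}
where $\omega$ is the quadratic character of $K/K^{+}$. The restriction
of $\psi$ to $K^{+}$ is $\omega^{a+1}$. Hence
$\Hf(\QQ,A_a\otimes\psi)=0$.

The same holds for $W=A_a\otimes\psi^{-1}$. The Hodge--Tate weights of
$W$ are $b(k-1)$ with $-a\le b\le a$, and the eigenvalues of $c$ on $W$
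are $(-1)^{b+1}$ with $0\le b\le2a$. So both terms on the right of
\eqref{GW} equal~$a$, and $\Hf(\QQ,A_a(1)\otimes\psi)=0$.
\end{proof}

\begin{lemma}\label{weak}
Let $m$ be $1$ or a positive even integer, and $f\in\Mm_k$ with $k\ge3$.
Then $H^2(G_{F,S},V_f^{\otimes m}(n))=0$ for all but finitely many
$n\in\ZZ$.
\end{lemma}

\begin{proof}
Put $\mathfrak G=\Gal(\QQ(\mu_{Lp^{\infty}})/\QQ)$. For even $m$ the
representation $V_f^{\otimes m}$ is a direct sum of twists of the $A_a$
by a character of~$\mathfrak G$. By Shapiro's lemma it suffices to prove
the following, for $W=V_f$ and for $W=A_a$: the group
$H^2(G_S,W\otimes\xi)$ vanishes for all but finitely many continuous
characters $\xi$ of~$\mathfrak G$.

The group $\mathfrak G$ is the product of $\ZZ_p$ and a finite group
containing~$c$. Its characters form finitely many open discs, and
$\xi(c)$ is constant on each of them. On a given disc the groups
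$H^2(G_S,W\otimes\xi)$ are the fibres of a finitely generated module
over $\Oo[[\tau]]$, where $\Oo$ is the ring of integers of a finite
extension of~$\QQ_p$. (This also holds for $p=2$, because $H^3(G_S,-)$
is killed by~$2$.) If one fibre is zero, the module is torsion and
almost all fibres are zero. So we need only one $\xi$ on each disc with
$H^2(G_S,W\otimes\xi)=0$.

Each decomposition group has finite index in~$\mathfrak G$. Hence the
groups $H^0(\QQ_{\ell},W^{*}(1)\otimes\xi^{-1})$, $\ell\in S$, vanish
for all but finitely many~$\xi$. By \eqref{PT} it remains to find
infinitely many $\xi$ on each disc with
\begin{equation*}
\Hf(\QQ,W^{*}(1)\otimes\xi^{-1})=0.
\end{equation*}
For any integer $s$, each disc contains infinitely many characters
$\psi\chi^s$ with $\psi$ of finite order. For $W=V_f$ take $s=k-1$ and
apply Lemma~\ref{Selmer}(\ref{Selmer-1}) to~$\bar f$. For $W=A_a$ choose
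$s\in\{0,1\}$ so that $\psi(c)=(-1)^{a+1}$ and apply
Lemma~\ref{Selmer}(\ref{Selmer-2}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the closed sets $\Yy_0,\dots,\Yy_{m-1}$ of
Lemma~\ref{H2closed}. By definition, $(f,j)\in\Yy_i$ if and only if
\begin{equation*}
H^2\bigl(G_{F,S},V_f^{\otimes m}(mj+i)\bigr)\ne0.
\end{equation*}
The set $\Mm_k$ is finite. So by Lemma~\ref{weak}, for each $k\ge3$ the
set $\Yy_i\cap\Xx_{k,j}$ is empty for all but finitely many~$j$.
Theorem~\ref{count} gives a constant $C_1$ such that
\begin{equation*}
\#(\Yy_i\cap\Xx_{k,j})\le C_1\qquad
\text{for }0\le i<m\text{ and }|k-2j|>C_1.
\end{equation*}

Given $n$, write $n=mj+i$ with $0\le i<m$. Then
\begin{equation*}
m(k-1)-2n=m(k-2j)-m-2i.
\end{equation*}
So $|k-2j|>C_1$ as soon as $|m(k-1)-2n|>C_2=m(C_1+3)$. The
representation $\Sym^mV_f$ is a direct summand of $V_f^{\otimes m}$, and
restriction from $G_S$ to $G_{F,S}$ is injective on cohomology with
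coefficients in characteristic~$0$. Hence for such $n$ at most $C_1$
non-CM forms $f\in\Nn_k$ have $H^2(G_S,(\Sym^mV_f)(n))\ne0$. The number
of CM forms in $\Nn_k$ is bounded.

Finally, if $n\le0$ or $n>m(k-1)$, then $|m(k-1)-2n|\ge k-1$. So the
above applies unless $k\le C_2+1$. It remains to take $C$ larger than
$C_2$, than the bound just obtained, and than the cardinality of $\Nn_k$
for each $k\le C_2+1$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $S$ consist of the prime divisors of~$Np$. We have
\begin{equation*}
W^{*}(1)\simeq(\Sym^mV_{\bar f})(n'),\qquad n'=m(k-1)+1-n,
\end{equation*}
and $n'$ also lies outside $[1,m(k-1)]$. After discarding boundedly many
forms we may assume, by Theorem~\ref{main}, that $f$ is not CM and
\begin{equation*}
H^2(G_S,W)=H^2(G_S,W^{*}(1))=0.
\end{equation*}

Both representations are irreducible of dimension $m+1\ge2$, so they
have no invariants. Apply \eqref{PT} to each of them. We get
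$\Ho(W)=0$, and
\begin{equation*}
H^0(\QQ_{\ell},W)=H^0(\QQ_{\ell},W^{*}(1))=0,\qquad\ell\in S.
\end{equation*}
By local duality and the local Euler characteristic formula,
$H^1(\QQ_{\ell},W)=0$ for $\ell\in S\setminus\{p\}$, and
$\dim H^1(\QQ_p,W)=m+1$. Therefore $H^1(G_S,W)$ embeds in
$H^1(\QQ_p,W)$, which proves~(2). By the global Euler characteristic
formula, $\dim H^1(G_S,W)=\dim W^{c=-1}$.

By \cite[Cor.\,3.8.4]{BK}, the dimension of $\Hf(\QQ_p,W)$ is that of
$\DdR(W)/\Fil^0$. This is $0$ if $n\le0$, and $m+1$ if $n>m(k-1)$. Thus
\begin{equation*}
\dim\Hf(\QQ,W)=
\begin{cases}
0,&n\le0,\\
\dim W^{c=-1},&n>m(k-1).
\end{cases}
\end{equation*}

We compare this with the order of $L(\Sym^m\bar f,s)$ at $s=n'$. If
$n\le0$, then $n'$ lies in the half-plane of absolute convergence of the
Euler product, and the order is~$0$. If $n>m(k-1)$, then $n'\le0$. By
the functional equation, which follows from \cite{NT-sym}, the order
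equals that of the pole of the archimedean factor at~$n'$. Each of the
$\lceil m/2\rceil$ factors $\Gamma_{\CC}$ has a simple pole there. For
even $m$ there is also one factor $\Gamma_{\mathbb R}$, and it has a
pole exactly when $c$ acts by $-1$ on the middle Hodge component of~$W$.
The total is $\dim W^{c=-1}$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{main} takes place over $\QQ(\mu_L)$, where $L$
may be enlarged. So the theorem holds over any fixed abelian number
field unramified outside~$S$.
\end{remark}

\begin{remark}
For given $k$ and $n$, the set of exceptional forms is stable under
$\Gal(\Qp/\QQ_p)$. Hence, if the coefficients of $f$ generate an
extension of $\QQ_p$ of degree greater than~$C$, then $f$ is not
exceptional for any of the twists in Theorem~\ref{main}.
\end{remark}

\begin{example}
Some restriction on the weight $m(k-1)-2n$ is necessary. Let $N=1$,
$S=\{p,\ell\}$ with $\ell\ne p$, $m=2$, and $n=k$. Then
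$(\Sym^2V_f)(k)=A_1(1)$ has weight~$-2$, and this twist lies outside the
range of Jannsen's conjecture. Since $V_f$ is unramified at~$\ell$, we
have $H^0(\QQ_{\ell},A_1)\ne0$, whereas $H^0(\QQ,A_1)=0$. By \eqref{PT},
$H^2(G_S,A_1(1))\ne0$ for every $f\in\Nn_k$.
\end{example}

\begin{remark}
The hypothesis on $m$ was used only through Lemma~\ref{weak}. A positive
answer to the following case of the weak Leopoldt conjecture would
therefore extend Theorem~\ref{main} and its corollary to all symmetric
powers.
\begin{Question}
Let $m\ge3$ be odd, and let $f\in\Mm_k$ with $k$ large. Does
$H^2(G_{F,S},(\Sym^mV_f)(n))$ vanish for all but finitely many~$n$?
\end{Question}
\end{remark}

\end{document}
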